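\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\tO}{\tilde{\cal O}}
\newcommand{\dd}{{\rm d}}
\allowdisplaybreaks

\begin{document}

\title{The Heisenberg-Euler Effective Action in Strong Parallel Fields\\ at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Heisenberg-Euler Lagrangian of spinor quantum electrodynamics depends on an electric field of arbitrary fixed strength parallel to a strong magnetic field, $b=eB/m^2\to\infty$.
At two loops we evaluate both the irreducible and the reducible contribution in closed form through order $b$.
At $l$ loops the dependence on the electric field grows like $b^l$, and we give the coefficients of $b^l$ and $b^{l-1}$, including all logarithms, for every $l$.
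The leading power comes from reducible diagrams and is summed by a single transcendental equation.
It follows that the loop expansion in parallel fields fails at $b\sim1/\alpha$, long before logarithms become large, and that reducible diagrams change the exponent of the vacuum decay rate.
\end{abstract}

\maketitle

\section{Introduction}

Virtual electron-positron pairs make the vacuum of quantum electrodynamics (QED) a polarizable medium. Its response to constant fields is encoded in the Heisenberg-Euler Lagrangian \cite{HE,Schwinger}; see \cite{Dunne,Fedotov} for reviews. The natural measures of the field strengths are $b=eB/m^2$ and $\epsilon=eE/m^2$. Fields with $b\gg1$ are attributed to magnetars. They can create pairs when they have an electric component along $\vec B$, that is, when the invariant ${\cal G}=-\vec E\cdot\vec B$ is nonzero.

Beyond one loop, little is known explicitly about such fields. Ritus reduced the one-particle irreducible (1PI) two-loop Lagrangian to a double integral \cite{Ritus}. To our knowledge it has been evaluated in closed form only for self-dual fields \cite{DS}, which are not real in Minkowski space. A closed form also exists in $1+1$ dimensions \cite{HMS}. Gies and Karbstein found an additional one-particle reducible (1PR) two-loop term, and studied both contributions in strong fields at small ${\cal G}$ \cite{GK}. Their finding has been carried over to propagators \cite{ES,AEI} and to general tadpole diagrams \cite{K17}.

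Karbstein summed the 1PR strong-field logarithms to all orders \cite{K19}, and reduced the theory with many flavors to an extremization problem \cite{K21,K23}; see also \cite{ER,K26}. The explicit strong-field results of these works are for ${\cal G}=0$. There, trees of $l$ fermion loops grow like $b^2\ln^lb$, which suggests that the loop expansion is reliable up to exponentially large fields \cite{GK,K19}.

Other quantities behave differently. Electrons in the lowest Landau level move in $1+1$ dimensions \cite{GMS} and give the vacuum the longitudinal permittivity $1+\alpha b/3\pi$. The parameter $\alpha b$ is known to control the mass and polarization operators \cite{LS} and the screening of the Coulomb potential \cite{SU}.

In this article we show that it also controls the Heisenberg-Euler Lagrangian for ${\cal G}\neq0$. We compute the two highest powers of $b$ in its electric-field dependent part, at every loop order and without expanding in $\epsilon$. This concerns ordinary QED with one flavor, so irreducible diagrams have to be included. In particular we evaluate Ritus's integral at order $b$ in terms of polygamma functions. Its expansion in $\epsilon$ corrects the ${\cal G}^2$ term given in \cite{GK}.

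Section~\ref{sec:setup} fixes the notation and the treatment of reducible lines. Section~\ref{sec:results} collects the results. Section~\ref{sec:eft} derives the all-loop statements, and Sec.~\ref{sec:concl} concludes. The one- and two-loop integrals are evaluated in the appendices.

\section{Irreducible and reducible contributions in parallel fields}\label{sec:setup}

\subsection{Notation}

We set $m=1$, renormalize on shell, and choose a frame with $\vec E\parallel\vec B\parallel\vec e_3$. We absorb $e$ in the Euclidean field tensor, so that $F_{12}=b$ and $F_{34}=f$. A real electric field is reached from $f>0$ by continuation to $f=-i\epsilon$.

Asymptotic statements refer to $b\to\infty$ at fixed loop order, with $f$ in a compact subset of the sector $|\arg f|<2\pi/3$. The symbol $\tO(b^k)$ means $\cO(b^k)$ up to a power of $\ln b$. For any quantity $Q$ we write
\begin{equation}
 \Delta Q=Q(b,f)-Q(b,0).
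\end{equation}
With $z=1/(2f)$, the digamma function $\psi$ and Euler's constant $\gamma$, we define
\begin{align}
 \Lambda&=\ln(2b)-\gamma,\qquad \sigma=\ln z-\psi(z)-\frac1{2z}=\frac{f^2}{3}+\cO(f^4),\nonumber\\
 w(f)&=3f\Bigl[\ln\Gamma(z)-\bigl(z-\tfrac12\bigr)\ln z+z-\tfrac12\ln2\pi\Bigr]=\frac{f^2}{2}-\frac{f^4}{15}+\cO(f^6). \label{eq:defs}
\end{align}
Primes denote derivatives with respect to the field argument. The one-loop Lagrangian then reads (App.~\ref{app:one})
\begin{equation}
 \Delta\cL^{1\text{-loop}}=-\frac{b\,w(f)}{12\pi^2}+\frac{f^2\Lambda}{24\pi^2}+\cO(1/b). \label{eq:L1}
\end{equation}
Its first term is the Landau degeneracy $b/2\pi$ times the Lagrangian of $1+1$ dimensional QED.

\subsection{Diagrammatic expansion and the constant-field limit}

Let $\cL=\sum_{l\geq1}\cL^{l\text{-loop}}$, with $\cL^{l\text{-loop}}\propto\alpha^{l-1}$, be the Heisenberg-Euler Lagrangian without its Maxwell term. Let $\cL_{\rm 1PI}$ be the sum of those diagrams which stay connected when any one photon line is cut. Then $\cL$ is the sum of all trees whose vertices are derivatives of $\cL_{\rm 1PI}$ with respect to the components $F_{\mu\nu}$, $\mu<\nu$ \cite{GK,K17}. A line joining $F_{\mu\nu}$ to $F_{\rho\tau}$ contributes
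\begin{equation}
 \frac{4\pi\alpha}{p^2}\bigl(p_\mu p_\rho\delta_{\nu\tau}-p_\nu p_\rho\delta_{\mu\tau}-p_\mu p_\tau\delta_{\nu\rho}+p_\nu p_\tau\delta_{\mu\rho}\bigr). \label{eq:line}
\end{equation}
Write $\parallel$ for the $(3,4)$ plane and $\perp$ for the $(1,2)$ plane. The factor \eqref{eq:line} equals $4\pi\alpha\,p_\parallel^2/p^2$ between two $F_{34}$ legs and $4\pi\alpha\,p_\perp^2/p^2$ between two $F_{12}$ legs. It vanishes between $F_{12}$ and $F_{34}$.

Since \Eqref{eq:line} depends on the direction of $p$, the limit $p\to0$ has to be specified; cf. also \cite{LAD}. On each line we substitute
\begin{equation}
 \frac{p_\mu p_\nu}{p^2}\to\frac n2\,\delta^\parallel_{\mu\nu}+\frac{1-n}2\,\delta^\perp_{\mu\nu},\qquad 0<n\leq1. \label{eq:rule}
\end{equation}
The value $n=\frac12$ is the covariant average of \cite{GK}, applied line by line as in \cite{K17}. The value $n=1$ describes a uniform magnetic field together with an electric field varying slowly in $t$ and $x_3$. In that case $p_\perp=0$ on every line, and no average is needed. Reference~\cite{K23} instead averages lines of equal momentum jointly; we return to this choice in Sec.~\ref{sec:trees}. The effective expansion parameter will be
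\begin{equation}
 \lambda=n\,\frac{\alpha b}{3\pi}.
\end{equation}

\section{The Heisenberg-Euler Lagrangian in strong parallel fields}\label{sec:results}

We state the results first and derive them afterwards. The irreducible two-loop Lagrangian is
\begin{align}
 \Delta\cL^{2\text{-loop}}_{\rm 1PI}&=\frac{\alpha b}{16\pi^3}\,H(f)+\tO(b^{1/2}),\nonumber\\
 H(f)&=\frac{(\Lambda+\sigma)^3-\Lambda^3}{3}+(\kappa-3\Lambda)\sigma-f^2\Bigl(\Lambda+\sigma-\frac43\Bigr)-f\,\partial_z\sigma-\frac16\,\partial_z^2\sigma. \label{eq:H}
\end{align}
Here $\kappa\approx-0.30$ is a pure number, defined by the integral \eqref{eq:J}. Including the reducible diagram gives
\begin{equation}
 \Delta\cL^{2\text{-loop}}=\frac{n\alpha b^2}{72\pi^3}\,w'^2+\frac{\alpha b}{16\pi^3}\,H-\frac{\alpha b}{36\pi^3}\bigl[n\Lambda fw'+(1-n)\Lambda_B\,w\bigr]+\tO(b^{1/2}), \label{eq:L2}
\end{equation}
where $\Lambda_B=\ln(2b)-\frac12+12\zeta'(-1)$.

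Our main result extends \Eqref{eq:L2} to every loop order:
\begin{equation}
 \Delta\cL^{l\text{-loop}}=-\frac{b}{12\pi^2}\frac{(-\lambda)^{l-1}}{l!}\,\partial_f^{\,l-2}(w')^l
 +\sum_{k=1}^{l}\frac{(-\lambda)^{l-k}}{(l-k)!}\,\partial_f^{\,l-k-1}\bigl[(w')^{l-k}R_k'\bigr]+o(b^{l-1}), \label{eq:main}
\end{equation}
with the convention $\partial_f^{-1}g'=g$. The first term is of order $b^l$, and the sum is of order $b^{l-1}$ times logarithms. The functions $R_k$ are
\begin{align}
 R_1&=\frac{f^2\Lambda}{24\pi^2},\qquad R_2=\frac{\alpha b}{16\pi^3}\,H-(1-n)\frac{\alpha b}{36\pi^3}\,\Lambda_B\,w, \label{eq:R12}\\
 R_{j+1}&=\frac{(-2\alpha b/\pi)^j}{32\pi^2j(j-1)}\int_0^\infty\frac{\dd q}{q^{j-1}}\bigl[\Pi(q,f)^j-\Pi(q,0)^j\bigr],\qquad j\geq2. \label{eq:ring}
\end{align}
Here $\Pi$ is the one-loop polarization function of $1+1$ dimensional QED in a constant field \cite{HRS}. With $C=f\coth fs_1+f\coth fs_2$ it is
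\begin{equation}
 \Pi(q,f)=q\int_0^\infty\!\dd s_1\int_0^\infty\!\dd s_2\;e^{-s_1-s_2}\,\frac{f^2}{\sinh^2f(s_1+s_2)}\,\frac{e^{-q/C}}{C}. \label{eq:Pi}
\end{equation}
For $\arg f=\theta$ the integrals run along $\arg s_i=-\theta/2$ and $\arg q=\theta/2$.

The part without electric field obeys the bound $\cL^{l\text{-loop}}(b,0)=\tO(b^{\max(2,l-1)})$. For $l\geq3$ the first term of \Eqref{eq:main} is therefore the leading behavior of the entire $l$-loop Lagrangian. For example,
\begin{equation}
 \cL^{3\text{-loop}}=-\frac{n^2\alpha^2b^3}{216\pi^4}\,w'^2w''+\tO(b^2). \label{eq:L3}
\end{equation}
At small $\epsilon$ the first term of \Eqref{eq:main} becomes $(-\lambda)^{l-1}b\epsilon^2/24\pi^2$. Being analytic in $f$, it can thus vanish only at isolated values of $\epsilon$.

Equation~\eqref{eq:main} is the expansion in $\alpha b$ of
\begin{equation}
 \Delta\cL\simeq-\frac{b}{12\pi^2}\Bigl[w(\varphi)+\frac\lambda2\,w'(\varphi)^2\Bigr]+\sum_{k\geq1}R_k(\varphi),
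 \qquad \varphi+\lambda w'(\varphi)=f. \label{eq:resum}
\end{equation}
Order by order, the omitted terms vanish as $\alpha\to0$ with $\alpha b$ fixed. The leading term gives the vacuum decay rate
\begin{equation}
 2\,{\rm Im}\,\cL\simeq\frac{b\,\epsilon}{4\pi^2(1+\lambda)}\exp\Bigl[-\frac{\pi(1+\lambda)}{\epsilon}\Bigr]\Bigl[1+\cO\Bigl(\frac{\epsilon}{1+\lambda}\Bigr)\Bigr], \label{eq:rate}
\end{equation}
where the displayed error is uniform in $\lambda\geq0$. For $n=1$ the interpretation is simple: the prescribed field is the electric displacement, and pairs are created by the screened field $\varphi$.

Three known results, none of which is used in the derivation, test the closed form \eqref{eq:H}. For real $\epsilon$ we have ${\rm Im}\,\sigma=-\pi/(e^{\pi/\epsilon}-1)$. At order $b$ and for small $\epsilon$ this gives
\begin{equation}
 \frac{{\rm Im}\,\cL^{2\text{-loop}}_{\rm 1PI}}{{\rm Im}\,\cL^{1\text{-loop}}}=-\frac{2\pi}{\epsilon}\,\frac{\alpha}{4\pi}\Bigl[\Bigl(\Lambda-\frac32\Bigr)^2+\kappa+\frac{2\pi^2}{3}-\frac94\Bigr]+\alpha\pi+\cO(\alpha\epsilon\Lambda).
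\end{equation}
The first term is a mass shift in the factor $e^{-\pi m^2/eE}$. It agrees with Jancovici's ground-state energy shift, $\delta m=\frac{\alpha}{4\pi}[(\Lambda-\frac32)^2+{\rm const}]$ \cite{Jancovici}. The second term is the correction $\alpha\pi$ familiar from purely electric fields \cite{LR}.

The third test concerns large $f$. The terms $f^3$ and $f^2$ in $H$, which would be power singularities in $m$, cancel and leave $H\simeq f[\ln^2(b/f)-3\Lambda+\kappa+\pi^2/6]$. The remaining logarithm of $m$ is the one obtained by inserting the running mass $m^2[1-\frac{3\alpha}{2\pi}\ln b]$ into $w\simeq\frac32f\ln(f/m^2)$.

For weak electric fields, \Eqref{eq:H} yields
\begin{equation}
 \Delta\cL^{2\text{-loop}}_{\rm 1PI}\simeq-\frac{\alpha b\,\epsilon^2}{48\pi^3}\bigl(\Lambda^2-6\Lambda+4+\kappa\bigr).
\end{equation}
Equation~(37) of \cite{GK} has $1$ in place of the parenthesis. That calculation drops terms in Ritus's integrand which carry an explicit factor $1/b$. They do contribute, because the rescaled proper time ranges up to values of order $b$.

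\section{Effective theory of the lowest Landau level}\label{sec:eft}

\subsection{Power counting for irreducible diagrams}\label{sec:count}

Consider a 1PI diagram with $j$ fermion loops, summed over the orderings of the photon vertices along each loop. We show that its contribution $Q$ obeys
\begin{equation}
 Q=\tO\bigl(b^{\max(2,j)}\bigr),\qquad \Delta Q=\tO(b^j). \label{eq:count}
\end{equation}
The method is ordinary perturbative power counting \cite{Weinberg} in Euclidean position space. It takes the ultraviolet renormalization of QED in an external field as given. It is needed only for 1PI diagrams with three or more loops; the two-loop results and the trees of one-loop diagrams do not depend on it.

In this subsection the unit of length is $(eB)^{-1/2}$. The Compton length is then $\sqrt b$, and a Lagrangian computed in these units must be multiplied by $b^2$. Up to its phase, the fermion propagator has two parts \cite{GMS}. The lowest Landau level gives $e^{-x_\perp^2/4}$ times a spin projector and a two-dimensional propagator. The latter is $\cO(1/r)$ at longitudinal separation $r$, and decays exponentially beyond $r\sim\sqrt b$. The higher levels decay exponentially for $|x|>1$. The Feynman-gauge photon propagator is proportional to $1/(r^2+x_\perp^2)$.

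Distances below $1$ are handled by renormalization. The mass counterterm is proportional to $m$, so the on-shell conditions introduce only powers of $\ln b$. Distances beyond $\sqrt b$ are reached only by photons. By gauge invariance these couple to closed loops through their field strength, whose propagator \eqref{eq:line} is bounded at $p\to0$. In a 1PI diagram every photon momentum is integrated over, so this range causes no infrared divergence. We may therefore cut off all propagators at the distances $1$ and $\sqrt b$.

Each fermion loop has transverse extent $\cO(1)$. Choose $j-1$ photon lines that connect the loops as a spanning tree. Integrating these lines over the relative transverse positions of the loops gives a factor $\cO(\ln b)$ each. Every other photon line is bounded by $1/r^2$. What remains is a two-dimensional integral over longitudinal positions.

Take a connected cluster of $V$ vertices and size $r$, with $E_\psi$ external fermion legs, $E_\gamma$ external photon legs and $I$ internal lines of the spanning tree. It contains $V-E_\psi/2$ fermion lines and $(V-E_\gamma)/2$ photon lines. Hence it scales as $r^\omega$, with
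\begin{equation}
 \omega=2(V-1)-\bigl(V-\tfrac12E_\psi\bigr)-(V-E_\gamma-2I)=\tfrac12E_\psi+E_\gamma+2I-2.
\end{equation}
A cluster nested in one of size $r'$ has the relative weight $(r/r')^\omega$. For $\omega\geq0$, integration over $\ln r$ therefore costs at most a logarithm.

Only two kinds of proper cluster have $\omega<0$, both with $\omega=-1$. The first has a single photon leg and does not occur in a 1PI diagram. The second is a fermion self-energy, whose long external lines are in the lowest Landau level. Its leading term is taken at zero mass, zero electric field and zero longitudinal momentum. By chiral symmetry it is odd in Dirac matrices. Between the spin projectors this leaves only $\gamma_\parallel$, whose coefficient vanishes by longitudinal rotation invariance. The next terms carry a factor $r/r'$ or $r/\sqrt b\lesssim r/r'$, which restores $\omega\geq0$.

Up to logarithms the diagram is thus bounded by its overall scaling, $\omega=2j-4$, with $1\lesssim r\lesssim\sqrt b$. This gives $b^2\max(1,b^{j-2})$, the first part of \Eqref{eq:count}. The electric field enters through $fr^2/b$. This extra factor moves the maximum to $r\sim\sqrt b$ also for $j=1$, and gives the second part.

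For $\arg f=\theta$ we rotate $x_\parallel\to e^{-i\theta/2}x_\parallel$. The field becomes real, the masses keep a positive real part, and the bounds are unchanged. By Cauchy's formula they also hold for derivatives in $f$. In the present units $b\,\partial_b$ acts only on the mass and the electric field, so it preserves them too.

\subsection{Ring diagrams}

Shrink every fermion loop of an $l$-loop diagram to a point. The resulting graph has $j$ vertices and $l-1$ photon lines, hence $l-j$ independent cycles. For a 1PI diagram with $l\geq2$ there is at least one cycle. If there are two or more, \Eqref{eq:count} gives $\Delta Q=\tO(b^{l-2})$. If there is exactly one, irreducibility forces the graph to be a ring of $j=l-1$ polarization tensors. Such rings were studied for ${\cal G}=0$ in \cite{DH}.

The case $j=1$ is Ritus's diagram, treated in App.~\ref{app:two}. For $j\geq2$ we return to the units $m=1$. At $p^2\ll b$ the polarization tensor is $b/2\pi$ times its two-dimensional counterpart,
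\begin{equation}
 \Pi_{\mu\nu}(p)=\frac{2\alpha b}{\pi}\Bigl(\delta^\parallel_{\mu\nu}-\frac{p^\parallel_\mu p^\parallel_\nu}{q}\Bigr)\Pi(q,f)+\tO(\alpha p^2),\qquad q=p_\parallel^2 .
\end{equation}
The projector has unit trace. The $j$th term of $-\frac12{\rm Tr}\ln(1+\Pi_{\mu\nu}/p^2)$ is therefore
\begin{equation}
 \frac{(-2\alpha b/\pi)^j}{2j}\int\frac{\dd q\,\dd p_\perp^2}{16\pi^2}\,\frac{\Pi(q,f)^j}{(q+p_\perp^2)^j}.
\end{equation}
Applying $\Delta$ and integrating over $p_\perp^2$ gives \Eqref{eq:ring}.

This integral converges. At small $q$ we have $\Pi=\cO(q)$. At large $q$, integrating \Eqref{eq:Pi} over $s_2<s_1$ leaves an integrand of order $e^{-s_1}q/(1+qs_1)^2$, and $\Delta$ supplies a further factor $\min(1,|fs_1|^2)$. Thus $\Pi=\cO(1)$ and $\Delta\Pi=\cO(1/q)$. Momenta $K<p^2\lesssim b$ consequently make a relative contribution of order $1/K$, up to logarithms. For $p^2\gtrsim b$ the $f$ dependence is suppressed by the factor $fr^2/b$ found above. We conclude that
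\begin{equation}
 \Delta\cL^{l\text{-loop}}_{\rm 1PI}=R_l(f)+o(b^{l-1}),\qquad l\geq3. \label{eq:1PIl}
\end{equation}

\subsection{Summation of the reducible diagrams}\label{sec:trees}

We count $\alpha$ as $1/b$, so that each line \eqref{eq:line} is of order $1/b$. To find the vertices, put $F_{12}=b+\beta$ and $F_{34}=\varphi$. The other four components enter through
\begin{equation}
 X=F_{13}^2+F_{14}^2+F_{23}^2+F_{24}^2,\qquad D=F_{14}F_{23}-F_{13}F_{24}.
\end{equation}
The invariant field strengths $\tilde b,\tilde f$ obey $\tilde b^2+\tilde f^2=(b+\beta)^2+\varphi^2+X$ and $\tilde b\tilde f=(b+\beta)\varphi+D$. Hence $\tilde f=\varphi+D/b+\cO(b^{-2})$ and $\tilde b^2=(b+\beta)^2+X+\cO(1/b)$. Equations~\eqref{eq:L1}, \eqref{eq:H} and \eqref{eq:1PIl} now give
\begin{align}
 \cL_{\rm 1PI}={}&\cL_{\rm 1PI}\Bigl(\sqrt{(b+\beta)^2+X},\,0\Bigr)-\frac{(b+\beta)\,w(\varphi)+D\,w'(\varphi)}{12\pi^2}\nonumber\\
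 &+R_1(\varphi)+\frac{\alpha b}{16\pi^3}H(\varphi)+\sum_{k\geq3}R_k(\varphi)+o(1). \label{eq:vertices}
\end{align}
The remainder estimate also holds for field derivatives.

Up to logarithms, only two terms in \Eqref{eq:vertices} generate vertices of order $b$:
\begin{equation}
 -\frac{b\,w(\varphi)}{12\pi^2}\qquad\text{and}\qquad\beta\,\partial_b\cL^{1\text{-loop}}(b,0)\simeq\frac{b\Lambda_B}{12\pi^2}\,\beta. \label{eq:leading}
\end{equation}
By \Eqref{eq:count}, all other vertices are at most of order one. A tree has one line fewer than it has vertices. It is therefore of order $b$ if all its vertices come from \Eqref{eq:leading}, at most of order one if exactly one does not, and negligible otherwise. So far the directions of the momenta have played no role.

With the rule \eqref{eq:rule}, the four mixed components have no source and vanish. The sum of all trees is then the stationary value of
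\begin{equation}
 \cL_{\rm 1PI}(b+\beta,\varphi)-\frac{\beta^2}{8\pi\alpha(1-n)}-\frac{(\varphi-f)^2}{8\pi\alpha n}, \label{eq:stat}
\end{equation}
with $\beta=0$ for $n=1$. Keeping only the vertices \eqref{eq:leading}, the stationary point is
\begin{equation}
 \beta=(1-n)\frac{\alpha b}{3\pi}\Lambda_B,\qquad \varphi+\lambda w'(\varphi)=f .
\end{equation}
The $f$-dependent part of the stationary value is the first term of \Eqref{eq:resum}. Trees with one subleading vertex sum to the remaining terms of \Eqref{eq:vertices}, evaluated at this point. Since $\beta$ does not depend on $f$, the first term of \Eqref{eq:vertices} drops out of $\Delta\cL$. The term $-\beta w/12\pi^2$ completes $R_2$. This establishes \Eqref{eq:resum}.

Lagrange's inversion formula states that
\begin{equation}
 g(\varphi)=\sum_{k\geq0}\frac{(-\lambda)^k}{k!}\,\partial_f^{\,k-1}\bigl[w'(f)^kg'(f)\bigr].
\end{equation}
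Taking for $g$ the functions $R_k$ gives the sum in \Eqref{eq:main}. The $f$ derivative of the square bracket in \Eqref{eq:resum} is $w'(\varphi)$. Taking $g=w'$ and integrating from $f=0$ gives the first term. At $l=2$ we obtain \Eqref{eq:L2}, with the error of \Eqref{eq:H}.

At $f=0$ only the shift $\beta$ occurs. A vertex with $k$ loops is then $\tO(b^{\max(2,k-1)})$, and each line costs a factor $b^{-2}$. This gives the bound on $\cL^{l\text{-loop}}(b,0)$ quoted in Sec.~\ref{sec:results}.

Equation~\eqref{eq:vertices} supplies the vertices for any other averaging rule as well. No line joins $F_{12}$ to $F_{34}$, so the trees of leading power are always built from $w$ alone. The factor $n^{l-1}$ of each tree is simply replaced by the average of $\prod p_\parallel^2/p^2$ over its lines. With the joint average of \cite{K23}, a chain of $l$ loops has the weight $\int_0^1\dd n\,n^{l-1}=1/l$. Thus $n^2\to\frac13$ in \Eqref{eq:L3}. Only chains contribute at order $\epsilon^2$, so the growth $b^l$ holds with this rule too.

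\subsection{Convergence and vacuum decay}

We finally examine the leading term of \Eqref{eq:resum}. Its $\epsilon^2$ term is $b\epsilon^2/[24\pi^2(1+\lambda)]$. The loop expansion of this coefficient diverges for $\lambda\geq1$, that is, for
\begin{equation}
 b\geq\frac{3\pi}{n\alpha}\approx\frac{1.3\times10^3}{n}.
\end{equation}
The singularity lies at negative $\lambda$. For real $f$, \Eqref{eq:wint} shows that $w''>0$, so the equation for $\varphi$ has exactly one real solution for every $\lambda\geq0$.

For a real electric field we write that equation as
\begin{equation}
 \varphi=\frac{f-\lambda\,[w'(\varphi)-\varphi]}{1+\lambda}.
\end{equation}
Stirling's formula gives $w''-1=\cO(\varphi^2)$ in every closed sector with $|\arg\varphi|<\pi$. For small $\epsilon/|1+\lambda|$ the right-hand side is therefore a contraction near $f/(1+\lambda)$. This holds uniformly for $\lambda\geq0$, and also on any disk $|\lambda|\leq\lambda_0<1$. On such a disk the leading-power series thus converges for weak enough $\epsilon$, and \Eqref{eq:resum} continues it analytically to all $\lambda\geq0$.

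To obtain the imaginary part, put $\varphi=-ix$ and $P(x)=-w(-ix)$. The leading term is $b/12\pi^2$ times the stationary value of $P(x)+(x-\epsilon)^2/2\lambda$. For $x>0$ the identity $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ gives
\begin{equation}
 {\rm Im}\,P=-\frac{3x}{2}\ln\bigl(1-e^{-\pi/x}\bigr),\qquad\text{while}\qquad{\rm Re}\,P=\frac{x^2}2+\cO(x^4).
\end{equation}
Without ${\rm Im}\,P$, the stationary point is real and equals $x_0=\frac{\epsilon}{1+\lambda}[1+\cO(x_0^2)]$. The second derivative there is at least $1+\cO(x_0^2)$ for every $\lambda$. Restoring ${\rm Im}\,P$ therefore changes the stationary value by $i\,{\rm Im}\,P(x_0)$, up to terms of second order in $e^{-\pi/x_0}$. This yields \Eqref{eq:rate}.

\section{Conclusions and Outlook}\label{sec:concl}

We have determined the electric-field dependence of the Heisenberg-Euler Lagrangian in a strong parallel magnetic field, through next-to-leading power at every loop order. The reducible diagram of \cite{GK} is the first member of a sequence growing like $b\,(\alpha b)^{l-1}$. Its sum describes the screening of the electric field by the lowest Landau level. A similar one-variable saddle point governs the $\theta$ dependence of large-$N$ $CP^{N-1}$ models \cite{Rossi}. Irreducible diagrams with two or more loops enter one power of $b$ lower, through the closed form \eqref{eq:H} and the rings \eqref{eq:ring}.

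The results hold order by order in perturbation theory and at fixed $\epsilon$. They leave open the regime $\epsilon\sim b$, where all Landau levels contribute. It would also be useful to extract the weak-field imaginary part of the rings, which would complete the first correction to the exponent in \Eqref{eq:rate}.

\appendix

\section{Useful integrals}\label{app:int}

Let $c(s)=f\coth fs$ and $g(s)=\ln(\sinh fs/f)$, so that $\partial_sg=c$. Binet's formulas give
\begin{gather}
 \sigma=\int_0^\infty\dd s\,e^{-s}\Bigl(c-\frac1s\Bigr),\qquad w=\frac32\int_0^\infty\frac{\dd s}{s}\,e^{-s}\Bigl(c-\frac1s\Bigr),\nonumber\\
 w''=3\int_0^\infty\dd s\,e^{-s}\,\frac{fs\coth fs-1}{\sinh^2fs}. \label{eq:wint}
\end{gather}
The moments $G_k=\int_0^\infty\dd s\,e^{-s}g^k$ are generated by a beta integral in the variable $e^{-2fs}$,
\begin{equation}
 \int_0^\infty\dd s\,e^{-s+xg}=z^{1+x}\,\frac{\Gamma(1+x)\,\Gamma(z-x/2)}{\Gamma(z+1+x/2)}.
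\end{equation}
Differentiating its logarithm at $x=0$ gives the cumulants
\begin{equation}
 k_1=\sigma-\gamma,\qquad k_2=\frac{\pi^2}6+f^2,\qquad k_3=-2\zeta(3)+f^2+\frac14\partial_z^2\sigma. \label{eq:cum}
\end{equation}
The moments are $G_1=k_1$, $G_2=k_1^2+k_2$ and $G_3=k_1^3+3k_1k_2+k_3$. Differentiating $G_1$ with respect to $m^2$ before setting $m=1$ also gives
\begin{equation}
 \tilde G=\int_0^\infty\dd s\,e^{-s}\,s\,g=G_1+1-z\,\partial_z\sigma. \label{eq:Gt}
\end{equation}

\section{Strong-field asymptotics at fixed electric field}

\subsection{One-loop Lagrangian}\label{app:one}

The proper-time representation \cite{HE,Schwinger} gives
\begin{equation}
 \Delta\cL^{1\text{-loop}}=-\frac1{8\pi^2}\int_0^\infty\frac{\dd s}{s}\,e^{-s}\Bigl[b\coth(bs)\Bigl(c-\frac1s\Bigr)-\frac{f^2}3\Bigr].
\end{equation}
Write $\coth bs=1+2/(e^{2bs}-1)$. The first term gives $-bw/12\pi^2$. In the second we replace $c-1/s$ by $f^2s/3$, with an error $\cO(b^{-2})$. Together with the subtraction it yields
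\begin{equation}
 -\frac{f^2}{24\pi^2}\int_0^\infty\dd x\,e^{-x/2b}\Bigl(\frac1{e^x-1}-\frac1x\Bigr)=\frac{f^2}{24\pi^2}\Bigl[\ln2b+\psi\Bigl(1+\frac1{2b}\Bigr)\Bigr],
\end{equation}
which proves \Eqref{eq:L1}. In \Eqref{eq:leading} we also used the known expansion $\cL^{1\text{-loop}}(b,0)=\frac{b^2}{24\pi^2}[\ln2b-1+12\zeta'(-1)]+\cO(b\ln b)$ \cite{Dunne}.

\subsection{Irreducible two-loop Lagrangian}\label{app:two}

Put $a_i=b\coth bs_i$, $c_i=c(s_i)$, $A=a_1+a_2$, $C=c_1+c_2$ and $N=yC+(1-y)A$. Ritus's renormalized result \cite{Ritus} can be written as
\begin{equation}
 \cL^{2\text{-loop}}_{\rm 1PI}=\frac{\alpha}{16\pi^3}\int_0^\infty\dd s_1\,e^{-s_1}\lim_{s_0\to0}\Bigl\{\int_{s_0}^{s_1}\dd s_2\,e^{-s_2}\,T+\Bigl(\ln s_0+\gamma-\frac56\Bigr)t\Bigr\}_{\rm sub}, \label{eq:Ritus}
\end{equation}
where $t=(4-\partial_{s_1})(a_1c_1)=\lim_{s_2\to0}s_2T$ and
\begin{align}
 T=\int_0^1\dd y\,\Bigl\{&\frac{4(a_1a_2c_1c_2-b^2f^2)}{N}+\frac{2y}{N^2}(a_1a_2-b^2)(c_1^2-f^2)(c_2^2-f^2)\nonumber\\
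 &+\frac{2(1-y)}{N^2}(c_1c_2-f^2)(a_1^2-b^2)(a_2^2-b^2)\Bigr\}. \label{eq:T}
\end{align}
The label ``sub'' removes the Taylor terms of order zero and two in the fields. These are Eqs.~(B11)--(B14) of \cite{GK}, with $\tau=bs_1$ and $\nu=s_2/s_1$.

\paragraph*{Bounds.}
For $\arg f=\theta\in[0,2\pi/3)$ we rotate all proper times to $\arg s=-\theta/2$; negative $\theta$ follows by conjugation. Inequalities below refer to moduli. From $\tan\arg\coth(x+iy)=-\sin2y/\sinh2x$ one finds $\arg a_i\in[-\frac13,\frac\theta2]$ and $\arg c_i\in[\frac\theta2,\theta+\frac13]$. All four numbers lie in a sector of opening less than $\pi$. Hence $|N|\gtrsim y|C|+(1-y)|A|$, where $|A|$ is of order $b+1/s_2$ and $|C|$ is of order $1+1/s_2$. Inserting this in \Eqref{eq:T} gives, for $s_1>1/b$,
\begin{equation}
 |T|\lesssim b\,(1+s_1^{-2})(1+s_2^{-1})\ln(2+bs_2). \label{eq:Tbound}
\end{equation}
Moreover $s_2T$ is analytic in $s_2$ on a disk of radius of order $1/b$. This controls the limit $s_0\to0$.

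For small $s_1$ the same bounds hold on the whole disk $|fs_1|\leq1$, where the integrands are analytic and even in $f$. By Schwarz's lemma, $\Delta$ therefore improves each bound by a factor $\min(1,s_1^2)$. All estimates persist for $b$ in a narrow complex sector, so they may be differentiated in $b$ and in $f$.

For $s_1<1/b$ the subtracted integrand begins at fourth order in the fields. Its $f$-dependent part is of order $b^2s_1$, up to logarithms, and contributes $\tO(1)$. For $s_1>1/b$ the $f$-dependent subtraction terms do not involve $b$ and also contribute $\tO(1)$, so we drop them.

Now put $|\delta|=b^{-1/2}$, with $\delta$ on the integration ray. For $1/b<s_1<\delta$ the curly bracket in \Eqref{eq:Ritus} is $\tO(b/s_1^2)$ by \Eqref{eq:Tbound}, and $\tO(b)$ after applying $\Delta$. This range contributes $\tO(b^{1/2})$. Two regions remain. In both, $a_1=b$ and the last term of $T$ vanishes, up to exponentially small errors. We compute their contributions to $H$.

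\paragraph*{The region $s_2<\delta<s_1$.}
Here we replace $c_2$ and $C$ by $1/s_2$ and $e^{-s_2}$ by $1$, and drop $b^2f^2$. Each term changes by a relative amount $\cO(s_2+s_2/s_1)$. By \Eqref{eq:Tbound} and the gain from $\Delta$, the integrated error is $\tO(b\delta)$. With $x=2bs_2$ and $v=x/(1-e^{-x})$, the $y$ integration gives
\begin{gather}
 T\,\dd s_2=b\,\bigl[c_1h_1(x)+(c_1^2-f^2)h_2(x)\bigr]\dd x,\qquad t=b\,(4c_1+c_1^2-f^2),\nonumber\\
 h_1=2\coth\frac x2\;\frac{\ln v}{v-1},\qquad h_2=\frac{2}{e^x-1}\,\frac{v-1-\ln v}{(v-1)^2}.
\end{gather}
Since $c^2-f^2=-\partial_sc$, applying $\Delta$ and integrating over $s_1$ turns $c_1$ into $\sigma$ and $c_1^2-f^2$ into $-\sigma$, up to $\cO(\delta)$. The function $h=h_1-h_2$ behaves as $3/x$ at small $x$ and as $2\ln x/x+\cO(\ln x/x^2)$ at large $x$. We define
\begin{equation}
 J=\int_0^1\dd x\Bigl(h-\frac3x\Bigr)+\int_1^\infty\dd x\Bigl(h-\frac{2\ln x}{x}\Bigr),\qquad\kappa=J-\frac52-\frac{\pi^2}6. \label{eq:J}
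\end{equation}
A quadrature by hand gives $J\approx3.84$. The integral of $h$ from $2bs_0$ to $2b\delta$ is $\ln^2(2b\delta)-3\ln(2bs_0)+J+\tO(1/b\delta)$. Adding the term proportional to $t$, the cutoff $s_0$ cancels and this region contributes
\begin{equation}
 H_<=\sigma\Bigl[\ln^2(2b\delta)-3\Lambda+J-\frac52\Bigr]. \label{eq:Hless}
\end{equation}

\paragraph*{The region $\delta<s_2<s_1$.}
Now $a_2=b$ as well, and $T=2b\,(c_1c_2-f^2)\ln(2b/C)\,[1+\cO(C/b)]$. The error integrates to $\tO(1/\delta)$. With $S=s_1+s_2$, the addition theorems give
\begin{equation}
 \ln C=g(S)-g(s_1)-g(s_2),\qquad c_1c_2-f^2=c(S)\,(c_1+c_2)-2f^2. \label{eq:add}
\end{equation}
Using the symmetry $s_1\leftrightarrow s_2$, the contribution to $H$ is
\begin{equation}
 H_>=\Delta\int_\delta^\infty\!\dd s_1\int_\delta^\infty\!\dd s_2\;e^{-S}(c_1c_2-f^2)\bigl[\ln2b+2g(s_1)-g(S)\bigr].
\end{equation}
The first two terms factorize. With $d=\ln\delta$, and up to $\tO(\delta)$, integration by parts gives $\int_\delta^\infty\dd s\,e^{-s}c=G_1-d$ and $2\int_\delta^\infty\dd s\,e^{-s}cg=G_2-d^2$. In the third term we integrate at fixed $S$, which by \Eqref{eq:add} gives $2c(S)[g(S-\delta)-g(\delta)]-2f^2(S-2\delta)$. We then use $\int_0^\infty\dd S\,e^{-S}\Delta(cg^{k-1})=\Delta G_k/k$. The result, up to $\tO(\delta)$, is
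\begin{align}
 H_>=\Delta\Bigl\{&\bigl[(G_1-d)^2-f^2\bigr]\ln2b+(G_2-d^2)(G_1-d)-2f^2G_1\nonumber\\
 &-\frac23G_3+d\,G_2+2f^2\tilde G\Bigr\}. \label{eq:Hgreater}
\end{align}

\paragraph*{Sum of the regions.}
Since $\Delta G_1=\sigma$, all terms containing $d$ cancel between Eqs.~\eqref{eq:Hless} and \eqref{eq:Hgreater}. With $G_1G_2-\frac23G_3=\frac13k_1^3-k_1k_2-\frac23k_3$ we find
\begin{equation}
 H=\Delta\Bigl[\frac{(\ln2b+k_1)^3}{3}-k_1k_2-\frac23k_3\Bigr]-f^2\ln2b+2f^2(\tilde G-G_1)+\sigma\Bigl(J-\frac52-3\Lambda\Bigr).
\end{equation}
Inserting Eqs.~\eqref{eq:cum} and \eqref{eq:Gt} gives \Eqref{eq:H}. Every neglected contribution to the Lagrangian is $\tO(b^{1/2})$.

\end{document}
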